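\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cN}{\mathcal{N}}

\title{A negative $S$ parameter from a weakly coupled fifth dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hirn and Sanz proposed that the spin-1 sector of a 5D model can give $S\le0$ with no help from the SM fermions. Later positivity proofs excluded their two-derivative realization and suggested that no calculable model can do this. We construct one. It has a two-derivative action, a stable custodial vacuum, one extra $\SU(2)$ gauge field, and a scalar charged under three $\SU(2)$ factors, minimally a $(\mathbf3,\mathbf2,\mathbf2)$. We obtain the tree-level $S$ exactly for any metric. It can be negative both with a SM-like Higgs boson and near the Higgsless limit. For IR-brane scalars of spin at most $j$ under the extra group we prove $S>-4\pi j\,v^2/M^2$, where $M$ is the lightest resonance mass, and we show that the constant is optimal. In the parity-symmetric model, $S\le0$ forces an inverted spectrum.
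\end{abstract}

\section{The mechanism in four steps}\label{steps}

We first give the idea of the construction. The history of the problem and the precise claims follow in Section~\ref{intro}.

\emph{1.)} At the quadratic level, a model with custodial symmetry is a network of masses and springs~\cite{Georgi}. Gauge kinetic terms are the masses. Scalar vevs and gradients along the fifth dimension are the springs. Displace the end that couples to $W$ by one unit, and hold fixed the end that couples to hypercharge. If $\alpha$ is the resulting displacement, $S$ is the mass-weighted sum of $\alpha(1-\alpha)$.

\emph{2.)} When every spring constant is positive, no point moves further than the end being pulled. Then $0\le\alpha\le1$ and $S>0$. This fact underlies the known positivity proofs.

\emph{3.)} Stability only requires the \emph{total} energy to be positive. A custodial vev joins two $\SU(2)$ factors, with generators $J_i$ and $J_k$, by a spring constant proportional to $-\langle J_i\cdot J_k\rangle$. Two spins that add up to zero are antiparallel. If three spins add up to zero, two of them can be parallel. \emph{A minimally coupled scalar charged under three factors can therefore produce a negative spring.}

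\emph{4.)} A gauge field attached to such a spring can overshoot, $\alpha>1$. Its contribution to $S$ is then negative, and it grows as its gauge coupling is made weaker. The angular momentum algebra limits the overshoot, which gives a sharp lower bound on $S$.

Section~\ref{defs} fixes the notation and Section~\ref{reps} builds the model. Section~\ref{range} contains the exact value of $S$ and the bound. Section~\ref{pheno} treats the Higgs boson and the spectrum, Section~\ref{fourD} gives the 4D picture, and Section~\ref{concl} concludes. The longer proofs are in the Appendices.

\section{What is known about the sign of $S$}\label{intro}

\subsection{The problem in brief}

A strong sector with $N$ colors contributes a term of order $N$ to the $S$ parameter~\cite{PT}, and large $N$ is what makes its 5D description weakly coupled. Hirn and Sanz~\cite{HS0,HS} argued that this term can vanish or change sign. They assigned different effective metrics to the vector and axial fields, found a region with $S\le0$, and observed a degenerate or inverted spectrum there.

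The difficulty is to obtain such metrics from a controlled Lagrangian. For breaking by boundary conditions (BCs), $S>0$ in any metric~\cite{BPR}; see also~\cite{HY}. Agashe, Cs\'aki, Grojean and Reece~\cite{ACGR} proved $S>0$ in $\SU(2)_L\times\SU(2)_R$ models with any metric and any bulk Higgs profile. This covers the realization with two bulk scalars offered in~\cite{HS}. They also found $S>0$ in a scan over $LR$ kinetic mixing of natural size, and concluded that $S$ is very likely positive in all calculable extra-dimensional models. For the same field content with Higgsless BCs, Levkov, Rubakov, Troitsky and Zenkevich~\cite{LRTZ} showed that weak coupling requires $S\gg0.2$. They noted that a modified vector sector might escape their bound. In 4D, Georgi~\cite{Georgi} found $S>0$ for general networks of $\SU(2)$ factors joined by bifundamentals. Cutting a link brings $S$ down to zero~\cite{CDD}, but not below.

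The ways of lowering $S$ that we know of use other ingredients. They include delocalized fermions~\cite{CCGT}, mixing with an extra $\mathrm U(1)$~\cite{Holdom}, and loops of new fermions~\cite{GT}. One can also choose resonance masses and decay constants that give $S\le0$~\cite{KdR}, without an underlying Lagrangian.

\subsection{Our answer}

We keep the SM fermions on the UV brane, as in~\cite{HS,ACGR}, and use only minimal couplings and positive kinetic terms. Throughout, $S$ means the tree-level contribution. We establish three claims.

\emph{1.)} For every metric there is a model with a stable custodial vacuum that has $S<0$ on an open set of parameters, at arbitrarily weak coupling. Its left-right correlator obeys Witten's inequality and both Weinberg sum rules.

\emph{2.)} In the class of models defined in Section~\ref{boundsec}, where scalars have spin at most $j$ under the extra $\SU(2)$ factors,
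\begin{equation}\label{bound}
 S>-4\pi j\,\frac{v^2}{M^2}.
\end{equation}
The constant is optimal for every $j=\frac12,1,\frac32,\dots$. Without extra factors one sets $j=0$ and recovers the two-derivative theorem of~\cite{ACGR}.

\emph{3.)} In the parity-symmetric version of the model, and for any metric, $S\le0$ implies that the lightest axial resonance lies below the lightest vector.

Point \emph{1.)} reaches the goal of~\cite{HS} in a calculable theory. It is a counterexample to the general expectation of~\cite{ACGR}, and lies outside the hypotheses of their theorems. Point \emph{2.)} is the statement that replaces positivity. Point \emph{3.)} proves, for this model, the kind of correlation seen numerically in~\cite{HS}.

\section{Setting and notation}\label{defs}

The metric is $\dd s^2=w(z)^2(\eta_{\mu\nu}\dd x^\mu\dd x^\nu-\dd z^2)$, with the UV brane at $z=l_0$ and the IR brane at $z=l_1$. We treat it as a fixed background. The gauge group is a product of $\SU(2)$ factors labelled by $i$, two of which are $L$ and $R$. A further $\mathrm U(1)_{B-L}$ is understood; it does not affect $S$.

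Each factor has the Lagrangian $-F^a_{MN}F^{aMN}/4g_{5i}^2$, and we write $K_i(z)=w(z)/g_{5i}^2$. Unless stated otherwise, the $K_i$ may be arbitrary positive functions. An extra factor $X$ obeys Neumann BCs at both ends, apart from the effect of brane vevs, and does not couple to the SM fermions. Its 4D coupling is given by
\begin{equation}
 \frac1{g_X^2}=\int\dd z\,K_X .
\end{equation}
It may equally well be confined to the IR brane, with $K_X=\delta(z-l_1)/g_X^2$.

Scalars are real, with kinetic term $\frac12|D\phi|^2$ and $D=\partial-\mathrm i\sum_iA_i^aJ_i^a$. Warp factors are absorbed into $\phi$. All vevs lie in the bulk or on the IR brane, and preserve the diagonal (custodial) $\SU(2)$.

Each transverse component of the gauge fields, at Euclidean momentum $Q$, then has the action $\frac12E_Q$, where
\begin{align}
 E_Q[A]&=E_0[A]+Q^2\cN[A],\qquad \cN[A]=\int\dd z\sum_iK_iA_i^2,\nonumber\\
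 E_0[A]&=\int\dd z\Big[\sum_iK_iA_i'^{\,2}+\sum_{i<k}\kappa_{ik}(A_i-A_k)^2\Big].\label{E}
\end{align}
The spring constants are (Appendix~\ref{appsprings})
\begin{equation}\label{springs}
 \kappa_{ik}=-\tfrac13\langle\phi|J_i\cdot J_k|\phi\rangle ,
\end{equation}
multiplied by $\delta(z-l_1)$ for a brane field. The sum of the spring terms is non-negative, since it comes from $|D\phi|^2$.

\subsection{Observables}

The UV values $\bar L=A_L(l_0)$ and $\bar R=A_R(l_0)$ are the sources that couple to the SM fermions. The minimum of $E_Q$ at fixed sources is $\Pi_{LL}\bar L^2+2\Pi_{LR}\bar L\bar R+\Pi_{RR}\bar R^2$. We define
\begin{equation}\label{defS}
 \Sigma(Q^2)=-4\Pi_{LR}(Q^2),\qquad v^2=\Sigma(0),\qquad S=-4\pi\Sigma'(0),
\end{equation}
so that $v=246$ GeV. The resonance masses are those of the normal modes with $\bar L=\bar R=0$. The lightest one is given by
\begin{equation}\label{defM}
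 M^2=\min_{\bar L=\bar R=0}E_0[A]/\cN[A].
\end{equation}
We assume $v>0$ and $M>0$.

Let $\alpha_i(z)$ be the minimizer of $E_0$ for $(\bar L,\bar R)=(1,0)$. Constants cost no energy, so the minimizer for $(0,1)$ is $1-\alpha$. The action is stationary, so its first derivative in $Q^2$ is $\cN$ evaluated on the $Q=0$ solution. Hence
\begin{equation}\label{SR}
 v^2=4E_0[\alpha],\qquad S=16\pi\sum_i\int\dd z\,K_i\,\alpha_i(1-\alpha_i).
\end{equation}
This is the sum rule known from mooses~\cite{CDD,Georgi} and from 5D models~\cite{BPR,HS,ACGR}. Its derivation does not use the signs of the $\kappa_{ik}$.

For $i=L,R$ we will need the geometrical quantities
\begin{equation}\label{rhotau}
 \rho_i(z)=\int_{l_0}^z\frac{\dd z'}{K_i(z')},\qquad \rho_i=\rho_i(l_1),\qquad \tau_i=\int\dd z\,K_i(z)\rho_i(z).
\end{equation}
In AdS, $K_i=1/(g_i^2z)$ with $g_i^2=g_{5i}^2/l_0$. For $l_0\ll l_1$, which we assume in all AdS formulas, $\rho_i(z)=g_i^2z^2/2$ and $\tau_i=l_1^2/4$.

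\section{The effect of scalar representations on $S$}\label{reps}

\subsection{What does not change the sign}\label{nogo}

Suppose that all $\kappa_{ik}\ge0$. Truncating $\alpha$ to the range $[0,1]$ cannot increase $E_0$. The minimizer is unique, so it already lies in that range, and $S>0$ by~\eqref{SR}.

A scalar charged under only two factors makes a single spring, which must be non-negative. This includes large representations such as the $(\mathbf3,\mathbf3)$ of Georgi and Machacek~\cite{GM}. We therefore need a scalar charged under at least three factors. The $(\mathbf2,\mathbf2,\mathbf2)$ contains no custodial singlet, so the smallest candidate is $(\mathbf3,\mathbf2,\mathbf2)$.

The BCs matter too. Suppose that all kinetic functions are proportional to the same $w(z)$, and that the two sources fix every gauge field on the UV brane. Then $S>0$ for \emph{any} compact gauge group and \emph{any} scalars (Appendix~\ref{appgroup}). For this reason we leave $X$ free on the UV brane.

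\subsection{A toy model with three sites}\label{toy}

Take $\SU(2)_L\times\SU(2)_X\times\SU(2)_R$ and two real scalars, with spins and vevs
\begin{equation}\label{fields}
 \Phi\sim(\tfrac12,\tfrac12,0),\quad|\Phi|=F;\qquad H\sim(j+\tfrac12,\,j,\,\tfrac12),\quad|H|=h .
\end{equation}
The minimal case is $j=\frac12$. Appendix~\ref{appvac} gives a quartic potential whose global minimum is the custodial vacuum, with all physical scalars massive.

On a singlet of three spins, $2J_X\cdot J_R=J_L^2-J_X^2-J_R^2$, and likewise for the other pairs. Then~\eqref{springs} gives
\begin{equation}\label{kappas}
 \kappa_{LR}=\frac{2j+3}{12}h^2,\qquad
 \kappa_{LX}=\frac{F^2}4+\frac{j(2j+3)}6h^2,\qquad
 \kappa_{XR}=-\frac j6h^2 .
\end{equation}
The last constant is negative. For field values $(A_L,A_X,A_R)=(a,x,b)$, completing the square in $x$ brings the spring energy to the form
\begin{equation}\label{q}
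 q(a,x,b)=\kappa\,\big[x-a-\eta(a-b)\big]^2+\sigma\,(a-b)^2,
\end{equation}
where
\begin{equation}\label{params}
 \kappa=\frac{F^2}4+\frac{j(j+1)}3h^2,\qquad \eta=\frac{jh^2}{6\kappa},\qquad \sigma=\frac{h^2}{12}(3-2j\eta).
\end{equation}
As $F/h$ varies, $\eta$ covers the interval $0<\eta<1/(2j+2)$. Both $\kappa$ and $\sigma$ are positive, so there is no tachyon.

Let us first omit the bulk, so that $a$ and $b$ are the sources. The only resonance has mass $m_X$, with $m_X^2=g_X^2\kappa$. Eq.~\eqref{q} gives $\alpha_X=1+\eta$ and $v^2=4\sigma$. Therefore
\begin{equation}\label{Stoy}
 S=-\frac{16\pi}{g_X^2}\,\eta(1+\eta)=-4\pi\,\frac{v^2}{m_X^2}\,\frac{2j(1+\eta)}{3-2j\eta}<0 .
\end{equation}
The last fraction increases from $2j/3$ at $F\gg h$ to $j$ at $F\to0$. This toy model is a renormalizable 4D gauge theory. It shows that custodial breaking is more general than the bifundamental breaking analyzed in~\cite{Georgi}.

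\subsection{The 5D model}\label{model}

Now let $L$ and $R$ propagate in the bulk, with $K_i=w/g_{5i}^2$. Put $\Phi$, $H$ and their potential $V$ on the IR brane:
\begin{equation}\label{action}
 \mathcal S=-\sum_{i=L,X,R}\frac1{4g_{5i}^2}\int\dd^5x\sqrt g\,F^a_{iMN}F_i^{aMN}
 +\int\dd^4x\Big[\tfrac12|D\Phi|^2+\tfrac12|DH|^2-V\Big]_{z=l_1}.
\end{equation}
Kinetic terms on the UV brane set the SM couplings $g$ and $g'$, and do not enter $\Pi_{LR}$. The quadratic action is~\eqref{E}, with the spring energy~\eqref{q} evaluated at $z=l_1$.

\section{The range of $S$}\label{range}

\subsection{Exact value in the model}

At $Q=0$ the bulk equations say that each $K_i\alpha_i'$ is constant. The UV Neumann condition makes $\alpha_X$ flat, and its value sets the first square in~\eqref{q} to zero. What remains is three springs in series: the $L$ bulk, the brane spring $\sigma$, and the $R$ bulk. Thus
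\begin{equation}\label{series}
 \frac4{v^2}=\rho_L+\rho_R+\frac1\sigma,\qquad \alpha_L=1-\frac{v^2}4\rho_L(z),\qquad \alpha_R=\frac{v^2}4\rho_R(z).
\end{equation}
The fractions of the unit displacement taken up by these three springs are
\begin{equation}
 \epsilon_{L,R}=\frac{v^2}4\rho_{L,R},\qquad \delta=\frac{v^2}{4\sigma}=1-\epsilon_L-\epsilon_R .
\end{equation}
The extra field sits at
\begin{equation}\label{y}
 \alpha_X=1+y,\qquad y=\eta\delta-\epsilon_L .
\end{equation}
Substituting in~\eqref{SR}, we find for any metric
\begin{equation}\label{Sexact}
 S=\sum_{i=L,R}\Big[4\pi v^2\tau_i-\pi v^4\!\int\dd z\,K_i(z)\rho_i(z)^2\Big]-\frac{16\pi}{g_X^2}\,y(1+y).
\end{equation}
In AdS this becomes
\begin{equation}\label{SAdS}
 S=\frac\pi2(3+\delta)\,v^2l_1^2-\frac{16\pi}{g_X^2}\,y(1+y).
\end{equation}
At $\delta=1$ the first term is the familiar $2\pi v^2l_1^2$ of a brane Higgs~\cite{ADMS}.

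Neither $y$ nor the square bracket in~\eqref{Sexact} depends on $g_X$. Hence, whenever
\begin{equation}\label{cond}
 \epsilon_L<\eta\delta,\qquad\text{that is,}\qquad \sigma\rho_L<\eta,
\end{equation}
\emph{$S$ vanishes at one value of $g_X$ and is negative for all weaker couplings.} In any metric, \eqref{cond} holds once $h$ and $F$ are small enough at fixed ratio. Together with Appendix~\ref{appvac} and Section~\ref{fourD}, this proves claim \emph{1.)}

\subsection{The optimal lower bound}\label{boundsec}

The bound~\eqref{bound} holds for all models of the following kind.
\begin{enumerate}
\item $L$ and $R$ have arbitrary positive kinetic functions, and may have non-negative brane kinetic terms. They couple to arbitrary scalars, in the bulk or on the IR brane, that are neutral under the other factors.
\item There is any number of extra factors $X_p$, each as in Section~\ref{defs}.
\item A scalar multiplet charged under $X_p$ lives on the IR brane, is neutral under the other extra factors, and has $X_p$ spin at most $j$. Its $L$ and $R$ spins are unrestricted, as is the number of multiplets.
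\end{enumerate}
The main ingredient is an inequality for custodial vevs. Let $q(a)=\sum_{i<k}\kappa_{ik}(a_i-a_k)^2$ be the spring energy produced by scalars whose spin under a given factor $i$ is at most $j$. Then, for all real displacements $a_k$,
\begin{equation}\label{spinineq}
 \sum_{k\ne i}\kappa_{ik}(a_i-a_k)^2\ \ge\ -j\,q(a).
\end{equation}
The springs attached to one site can store negative energy, but at most $j$ times the total in magnitude.

We prove~\eqref{spinineq} in Appendix~\ref{appineq} and deduce~\eqref{bound} in Appendix~\ref{appbound}. Appendix~\ref{appsharp} shows that the model~\eqref{action} comes arbitrarily close to equality. For $j=\frac12$ the bound is $S>-2\pi v^2/M^2$.

\section{Phenomenology}\label{pheno}

Custodial symmetry gives $T=U=0$ at tree level. The parameters $W$ and $Y$ of~\cite{BPRS} carry two more powers of the SM gauge couplings than $\hat S=g^2S/16\pi$. The negative $S$ is therefore the leading oblique correction when the SM couplings are the weakest in the model. The parameter $\delta$ interpolates between two regimes, much as in the gaugephobic Higgs model~\cite{CCMT}.

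\emph{A SM-like Higgs boson.} Let $h\to0$ at fixed $F$ and fixed geometry. Then $\delta\to1$ and $v/h\to1$. The light scalars form one doublet, whose quartic coupling is a free parameter. Eq.~\eqref{SAdS} reduces to
\begin{equation}\label{Slight}
 S=2\pi v^2\left[l_1^2\Big(1+\frac{g_L^2}{g_X^2}\Big)-\frac{4j}{3m_X^2}\right]+O(v^4).
\end{equation}
A negative sign requires only an inequality between $m_X$ and $1/l_1$. Setting $S=0$ fixes their ratio and leaves the overall scale free.

\emph{The Higgsless limit.} Let $\delta\to0$ at fixed $\eta$. Both vevs then grow like $v/\sqrt\delta$. The couplings of the radial modes to $W$ pairs, in SM units, are $\partial v/\partial h$ and $\partial v/\partial F$. They vanish in this limit, because~\eqref{series} gives $\dd v=\delta^{3/2}\,\dd(2\sqrt\sigma)$. Condition~\eqref{cond} can still be met for every $\delta>0$ by taking $g_{5L}/g_{5R}$ small. So $S\le0$ is compatible with weak coupling arbitrarily close to the Higgsless limit, unlike in the models of~\cite{Georgi,LRTZ}. The price is that $g_L^2/g_R^2$ and $g_X^2/g_R^2$ are at most of order $\delta$. Since $g$ must be smaller than $g_X$, the strict limit also needs $g\to0$.

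Table~\ref{table} gives one AdS point with $S=0$ near each regime. The entries follow from~\eqref{params} and~\eqref{SAdS}, which for $j=\frac12$ and $S=0$ read
\begin{equation}
 \frac{g_X^2}{g_R^2}=\frac{4y(1+y)}{(3+\delta)\,\epsilon_R},\qquad
 m_X^2l_1^2=\frac{8y(1+y)}{\delta(3+\delta)\,\eta(3-\eta)} .
\end{equation}

\begin{table}[h]
\centering
\begin{tabular}{l|cccc|cccc}
 & $F^2/h^2$ & $\eta$ & $\epsilon_L$ & $\epsilon_R$ & $\delta$ & $y$ & $g_X/g_R$ & $m_Xl_1$\\ \hline
SM-like Higgs & $49$ & $1/150$ & $0.0025$ & $0.0025$ & $0.995$ & $0.00413$ & $1.29$ & $0.65$\\
Nearly Higgsless & $1/3$ & $1/4$ & $0.01$ & $0.89$ & $0.1$ & $0.015$ & $0.15$ & $0.76$
\end{tabular}
\caption{\label{table}Two points with $j=\frac12$ and $S=0$. Any smaller $g_X$ gives $S<0$.}
\end{table}

\emph{The spectrum.} Vector and axial resonances are defined only if there is a parity $L\leftrightarrow R$. To impose it, set $K_L=K_R$ and add the mirror image of $X$, $\Phi$ and $H$. The formulas of Section~\ref{range} then hold with $\sigma\to2\sigma$ and with the last term of~\eqref{Sexact} doubled, so $S<0$ is again attainable. We prove in Appendix~\ref{appinv} that the lightest states in the two channels satisfy
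\begin{equation}\label{inverted}
 S\le0\quad\Longrightarrow\quad M_A<M_V
\end{equation}
for any metric. With only $L$, $R$ and a bifundamental one has instead $M_A\ge M_V$~\cite{LRTZ}.

\section{4D interpretation}\label{fourD}

\subsection{Large $N$ and robustness}

Multiply the action~\eqref{action} by $N$. In terms of canonical scalars, the squared gauge couplings and the quartic couplings are divided by $N$, while $F^2$ and $h^2$ are multiplied by $N$. The resonance masses, $\eta$, $\delta$ and $y$ do not change, and $S$ is proportional to $N$. A point with $S<0$ thus keeps its sign as all couplings go to zero.

By the usual power counting, loops contribute at order $N^0$, up to logarithms of the cutoff~\cite{BD}. Higher-dimensional operators of natural size are suppressed by a cutoff that grows with $N$~\cite{CLP}. The model is therefore calculable in the sense of~\cite{ACGR}.

The sign does not depend on placing $H$ on the brane either. Let $H$ have an arbitrary bulk profile, so that $h^2$ in~\eqref{kappas} becomes a density $h^2(z)$, and keep $\Phi$ on the IR brane. To first order in $h^2$ we have $v^2=\int\dd z\,h^2$ and (Appendix~\ref{appcorr})
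\begin{equation}\label{lande}
 S=4\pi\int\dd z\,h^2\Big[\Big(1+\frac{2j}3\Big)u_L-\frac{2j}3\,u_X+u_R\Big]
 \le4\pi v^2\Big[\tau_L+\tau_R+\frac{\rho_L}{g_X^2}-\frac{2j}{3m_X^2}\Big].
\end{equation}
Here $1-Q^2u_i(z)+\dots$ is the response of the field $i$ to the source $\bar L=\bar R=1$ at $h=0$. For small enough $F$, the right-hand side is negative whatever the metric and the profile.

Eq.~\eqref{lande} has a simple 4D reading. The quantity $6u_i$ is the mean square radius of a charge of type $i$. The numbers $1+2j/3$ and $-2j/3$ are the Land\'e factors for a doublet made of spins $j+\frac12$ and $j$. The Higgs doublet has a core that carries more than its total isospin, surrounded by a wider cloud of opposite isospin. Its mean square radius can then be negative, like the charge radius of the neutron.

\subsection{The left-right correlator}

In vector-like gauge theories, Witten's inequality states that $\Sigma(Q^2)\ge0$~\cite{Witten}. The Weinberg sum rules~\cite{Weinberg} state that $\Sigma$ and $Q^2\Sigma$ vanish at large $Q$. Our model satisfies all three conditions. Appendix~\ref{appcorr} shows that, for all $Q^2\ge0$,
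\begin{equation}\label{witten}
 0<\Sigma(Q^2)\le4\kappa_{LR}\,G_L(Q^2)\,G_R(Q^2).
\end{equation}
Here $G_i$ is the IR value of the bulk solution with unit UV source and a Neumann IR condition. It decays exponentially at large $Q$; in AdS, $G_i=1/I_0(Ql_1)$.

It was suggested in~\cite{ACGR} that a positive, decaying $\Sigma$ should be monotonic, which would give $S>0$. In our model with $S<0$, the function $\Sigma$ first rises above $v^2$, as the negative spring is switched off by $X$ exchange. It then falls to zero as the IR brane is screened.

\section{Conclusions}\label{concl}

Weak coupling, locality in the fifth dimension, custodial symmetry and vacuum stability do not fix the sign of $S$. One extra $\SU(2)$ and a scalar in the $(\mathbf3,\mathbf2,\mathbf2)$ are enough to reverse it at leading order in $N$, with the fermions on the UV brane. No smaller representation of a product of $\SU(2)$ factors does this. The size of the effect is controlled by one spin, through the optimal bound $S>-4\pi jv^2/M^2$. With parity, the effect comes with the inverted spectrum anticipated in~\cite{HS}.

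We have not built a complete model. Fermion masses and direct collider limits were not considered, and we make no claim that resonances as light as the 600 GeV of~\cite{HS} are allowed. The sign of $S$ needs no tuning, but a value much smaller than either term of~\eqref{SAdS} does. We do not know a 4D gauge theory dual to~\eqref{action}. Finally, the bound~\eqref{bound} is proved only for the class of Section~\ref{boundsec}. Inequality~\eqref{spinineq} holds for arbitrary networks, and may help to extend it.

\appendix

\section{From scalar vevs to springs}

\subsection{Spring constants}\label{appsprings}

Collect the vevs at a given $z$ into one vector $\phi$, and write $\langle\cdots\rangle=\langle\phi|\cdots|\phi\rangle$. Custodial invariance means $\sum_kJ_k^a\phi=0$. It implies $\langle J_i^aJ_k^b\rangle=\frac13\delta^{ab}\langle J_i\cdot J_k\rangle$, so the three isospin components decouple. Each has the mass term $\frac12q$, with
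\begin{equation}\label{qZ}
 q(a)=\frac13\sum_{c=1}^3|Z^c\phi|^2\ge0,\qquad Z^c=\sum_ka_kJ_k^c .
\end{equation}
Since $\sum_k\langle J_i\cdot J_k\rangle=0$ for each $i$, we have
\[
 \sum_{i,k}a_ia_k\langle J_i\cdot J_k\rangle=-\sum_{i<k}(a_i-a_k)^2\langle J_i\cdot J_k\rangle .
\]
This gives~\eqref{springs}. As a check, a bidoublet of norm $v$ has $\kappa_{LR}=v^2/4$, which reproduces $M_W=gv/2$.

\subsection{The spin inequality}\label{appineq}

Both sides of~\eqref{spinineq} are unchanged by a common shift of the $a_k$, so we may set $a_i=0$. Then $Z^c$ commutes with $J_i^b$. Introduce an auxiliary spin 1, with basis $e_c$ and generators $(s^b)_{ac}=\mathrm i\epsilon_{abc}$. The vector
\[
 \Psi=\sum_c(Z^c\phi)\otimes e_c
\]
has squared norm $3q(a)$ by~\eqref{qZ}. Using $[Z^a,Z^c]=\mathrm i\epsilon_{acd}\sum_ka_k^2J_k^d$ and $\epsilon_{abc}\epsilon_{acd}=-2\delta_{bd}$, we obtain
\begin{equation}
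 \langle\Psi|J_i\cdot s|\Psi\rangle
 =\frac{\mathrm i}2\epsilon_{abc}\big\langle J_i^b\,[Z^a,Z^c]\big\rangle
 =\sum_{k\ne i}a_k^2\langle J_i\cdot J_k\rangle
 =-3\sum_{k\ne i}\kappa_{ik}a_k^2 .
\end{equation}
On spin $j_i$, the largest eigenvalue of the spin-orbit operator $J_i\cdot s$ is $j_i$, attained at total spin $j_i+1$. Since $j_i\le j$, the left-hand side is at most $3j\,q(a)$. This is~\eqref{spinineq}.

\subsection{The vacuum}\label{appvac}

Exactly two of the three spins of $H$ are half-integers, so its representation is real. Write $\Phi=|\Phi|U$ with $U\in\SU(2)$, and let $O_{ab}(U)$ be the corresponding rotation matrix. The product $|\Phi|^2O_{ab}$ is a quadratic polynomial in $\Phi$. We take the invariant quartic potential
\begin{equation}\label{V}
 V=\lambda_1\big(|\Phi|^2-F^2\big)^2+\lambda_2\big(|H|^2-h^2\big)^2
 +\lambda_3|\Phi|^2\,H^T\Big[J_L^aO_{ab}J_X^b+j\big(j+\tfrac32\big)\Big]H,
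\end{equation}
with all $\lambda_n>0$.

In the gauge $U=1$, decompose $H$ according to the spin $\ell=\frac12,\frac32,\dots,2j+\frac12$ of $J_L+J_X$. The square bracket equals $\frac12[\ell(\ell+1)-\frac34]$. Hence $V\ge0$. It vanishes exactly when $|\Phi|=F$, $|H|=h$ and $H$ lies in the $\ell=\frac12$ subspace. That subspace is a real bidoublet, and $\SU(2)_R$ acts transitively on its spheres. The minima therefore form a single orbit, whose stabilizer is the diagonal $\SU(2)$.

The orbit has six dimensions. Three Goldstone bosons are eaten by $X$, and three by $W^\pm$ and $Z$. The transverse directions are the two radial modes and the components with $\ell>\frac12$. The Hessian of~\eqref{V} is positive definite on them.

The special form of~\eqref{V} involves no tuning. After any small invariant perturbation, the potential has a unique nearby minimum on the transverse slice. By uniqueness, this minimum is fixed by the diagonal $\SU(2)$. Each of $\Phi$ and $H$ contains only one singlet, so~\eqref{kappas} still holds, with shifted $F$ and $h$.

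In the parity-symmetric model we use~\eqref{V} for each copy $p=1,2$ and add $\lambda_4|\hat H_1-\hat H_2|^2$ with $\lambda_4>0$. Here $\hat H_p$ is the $LR$ bidoublet obtained by contracting $H_p$ with $2j$ factors of $\Phi_p$. For $U_p=1$ it is proportional to the $\ell=\frac12$ part of $H_p$. The new term, which is quartic for $j=\frac12$, aligns the two vevs and gives mass to the three relative angles.

\section{Lower bounds on $S$}

\subsection{Proof of the bound}\label{appbound}

\emph{Eliminating the extra fields.} Let $q_p(a,x,b)$ be the spring energy of the scalars charged under $X_p$. Set
\[
 \kappa_p=\kappa_{LX_p}+\kappa_{X_pR},\qquad t_p=\kappa_{LX_p}/\kappa_p,\qquad \sigma_p=q_p(1,t_p,0)\ge0 .
\]
In~\eqref{defM}, the trial configuration $A_{X_p}=1$, with all other fields zero, gives
\begin{equation}\label{ray}
 g_{X_p}^2\kappa_p\ge M^2>0 .
\end{equation}
At $Q=0$ the field $X_p$ is flat and minimizes $q_p$. Its value is $b+t_p(a-b)$, and it leaves the energy $\sigma_p(a-b)^2$. Applying~\eqref{spinineq} at the point $(1,t_p,0)$ gives
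\begin{equation}\label{key}
 \kappa_{LX_p}(1-t_p)^2+\kappa_{X_pR}\,t_p^2=\kappa_p\,t_p(1-t_p)\ge-j\sigma_p .
\end{equation}

\emph{The $L$ and $R$ profiles.} These two fields are now joined by a non-negative spring density $\mu(z)$, which includes the brane term $\sum_p\sigma_p$. Let $\Delta=\alpha_L-\alpha_R$. The equations of motion and the IR BCs give
\begin{equation}\label{current}
 -K_L\alpha_L'=K_R\alpha_R'=I(z),\qquad I(z)=\int_z^{l_1}\dd z'\,\mu\,\Delta ,
\end{equation}
where the integral includes the brane. It follows that
\[
 \Delta(z)I(z)=\int_z^{l_1}\dd z'\,\big[(K_L^{-1}+K_R^{-1})I^2+\mu\Delta^2\big]\ge0 .
\]
So $(\Delta^2)'=-2(K_L^{-1}+K_R^{-1})\Delta I\le0$. Since $\Delta(l_0)=1$, the function $\Delta$ never becomes negative, and therefore $I\ge0$. Thus $\alpha_L$ decreases from 1, $\alpha_R$ increases from 0, and
\begin{equation}\label{order}
 0\le\alpha_R\le\alpha_L\le1 .
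\end{equation}
Writing $\delta=\Delta(l_1)\in[0,1]$, we also have
\begin{equation}\label{vbound}
 \frac{v^2}4=E_0[\alpha]=I(l_0)\ge\delta\sum_p\sigma_p .
\end{equation}
By~\eqref{order}, and because $I(l_0)>0$, the $L$ and $R$ terms in~\eqref{SR} are strictly positive.

\emph{The overshoot.} Let $a=\alpha_L(l_1)$ and $b=\alpha_R(l_1)$, so that $\alpha_{X_p}=a+\delta(t_p-1)$. If $0\le t_p\le1$, then $\alpha_{X_p}$ lies in $[b,a]$ and contributes a non-negative amount to $S$. If $t_p>1$, then
\[
 0\le\alpha_{X_p}\le t_p,\qquad \alpha_{X_p}-1\le\delta(t_p-1),
\]
so that $\alpha_{X_p}(1-\alpha_{X_p})\ge\delta\,t_p(1-t_p)$. The case $t_p<0$ gives the same inequality, on exchanging $L\leftrightarrow R$ and $\alpha\leftrightarrow1-\alpha$. In all cases, \eqref{key} and~\eqref{ray} give
\begin{equation}
 \frac{\alpha_{X_p}(1-\alpha_{X_p})}{g_{X_p}^2}\ge-\frac{j\,\delta\,\sigma_p}{g_{X_p}^2\kappa_p}\ge-\frac{j\,\delta\,\sigma_p}{M^2}.
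\end{equation}
Summing over $p$ and using~\eqref{vbound} yields $S>-4\pi jv^2/M^2$.

\subsection{Optimality}\label{appsharp}

Take the model of Section~\ref{model} in AdS, with $X$ on the IR brane. Let $l_1\to0$ at fixed $l_0/l_1$, $g_L$, $g_R$, $g_X$, $h$ and $F$. Then $\rho=\max\rho_i$ and $\tau=\max\tau_i$ tend to zero, and~\eqref{Sexact} tends to~\eqref{Stoy}.

It remains to check that $M\to m_X$. For a configuration with vanishing sources, the Cauchy--Schwarz inequality gives $A_i(z)^2\le\rho_i(z)\int K_iA_i'^{\,2}$ for $i=L,R$. The bulk part of $\cN$ is then at most $\tau E_0$. By~\eqref{q}, $|x|\le\sqrt{E_0/\kappa}+(1+2\eta)\sqrt{\rho E_0}$. Together with~\eqref{ray}, this gives
\begin{equation}
 \frac1{m_X^2}\le\frac1{M^2}\le\tau+\Big(\frac1{m_X}+\frac{(1+2\eta)\sqrt\rho}{g_X}\Big)^2 ,
\end{equation}
so $M\to m_X$. Letting $F/h\to0$ in~\eqref{Stoy}, we obtain $SM^2/v^2\to-4\pi j$.

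\subsection{Any gauge group with a common warp factor}\label{appgroup}

Here we extend the monotonicity argument of~\cite{ACGR,LRTZ} to a general group. Let $A$ take values in a compact Lie algebra, with the gauge couplings absorbed into an invariant inner product. Then
\[
 E_Q=\int\dd z\,\big[w\,(|A'|^2+Q^2|A|^2)+(A,\mathcal MA)\big].
\]
The mass matrix $\mathcal M(z)$ is positive semidefinite and may include an IR brane term. We also allow BCs that restrict $A(l_1)$ to a subalgebra. The UV condition is $A(l_0)=\bar L\,T_L+\bar R\,T_R$, with $(T_L,T_R)=0$. The electric charge $T=T_L+T_R$ is unbroken: $\mathcal MT=0$, and $T$ lies in that subalgebra.

Let $\alpha$ solve $(w\alpha')'=\mathcal M\alpha$ with $\alpha(l_0)=T_L$. As in~\eqref{SR},
\[
 S=16\pi\int\dd z\,w\,(\alpha,T-\alpha).
\]
The function $w(\alpha',T)$ is constant and vanishes at $l_1$, so $(\alpha,T)=|T_L|^2$ everywhere. The function $w(\alpha,\alpha')$ is non-decreasing, is non-positive at $l_1$, and equals $-v^2/4$ at $l_0$. Hence $|\alpha|^2<|T_L|^2$ for $z>l_0$, and $S>0$.

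\section{The inverted spectrum}\label{appinv}

In the parity-symmetric model we drop the labels $L,R$ on $K$, $\rho$ and $\tau$. Parity eigenstates have $A_L=\pm A_R=\psi$ and $A_{X_1}=\pm A_{X_2}=\chi$. A subscript 1 on $\psi$ or $\chi$ denotes the value at $l_1$. Up to a common factor of 2, the norm is $\cN=\int(K\psi^2+K_X\chi^2)$ and, by~\eqref{q}, the energies are
\begin{align}
 E_V&=\int\dd z\,(K\psi'^2+K_X\chi'^2)+\kappa(\chi_1-\psi_1)^2,\\
 E_A&=\int\dd z\,(K\psi'^2+K_X\chi'^2)+\kappa(\chi_1-c\psi_1)^2+4\sigma\psi_1^2,\qquad c=1+2\eta .
\end{align}

\emph{The condition $S\le0$.} With two copies, $v^2/4=2\sigma\delta$. Then $\alpha_R=2\sigma\delta\,\rho(z)<\frac12$ and $y=\delta(\eta-2\sigma\rho)$, with $-\frac12<y<\eta$. By~\eqref{SR}, $S\le0$ means
\[
 \frac{y(1+y)}{g_X^2}\ge\int\dd z\,K\alpha_R(1-\alpha_R)\ge\sigma\delta\tau .
\]
This forces $y>0$, and then $(\eta-2\sigma\rho)(1+\eta)\ge\sigma\tau g_X^2$. In particular
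\begin{equation}\label{c2}
 c^2-1=4\eta(1+\eta)>4\sigma(\rho+\tau g_X^2).
\end{equation}

\emph{The lightest vector.} All springs in $E_V$ are positive, so its lowest mode $(\psi,\chi)$ can be chosen positive. Define $p=K\psi'(l_1)/\psi_1$. The equations of motion and BCs give
\[
 p\,\psi_1=\kappa(\chi_1-\psi_1)=M_V^2\int\dd z\,K_X\chi>0 .
\]
They also show that $\chi$ is non-increasing and $\psi$ is increasing. (For a brane field $X$, $\chi$ is just the number $\chi_1$.) Hence $\chi\ge\chi_1>\psi_1$, which gives $p\ge M_V^2/g_X^2$. Moreover,
\[
 K\psi'(z)=p\,\psi_1+M_V^2\int_z^{l_1}\dd z'\,K\psi\le\psi_1\Big(p+M_V^2\int_z^{l_1}\dd z'\,K\Big).
\]
Dividing by $K$ and integrating from $l_0$ to $l_1$, we get
\begin{equation}\label{p}
 1\le\rho\,p+\tau M_V^2\le p\,(\rho+\tau g_X^2).
\end{equation}

\emph{An axial trial state.} Integration by parts gives $\int K(\psi'^2-M_V^2\psi^2)=p\,\psi_1^2$. Since $E_V-M_V^2\cN$ vanishes on the mode, its remaining terms add up to $-p\,\psi_1^2$. For the axial configuration $(\psi,c\chi)$, those terms are multiplied by $c^2$. Therefore
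\[
 E_A-M_V^2\cN=\big[4\sigma-(c^2-1)\,p\big]\psi_1^2 ,
\]
which is negative by~\eqref{c2} and~\eqref{p}. The variational principle gives $M_A<M_V$.

\section{The two-point function}\label{appcorr}

\emph{Brane scalars, all momenta.} Fix the IR values $(a,x,b)$ and integrate out the bulk. The field $X$ leaves a term $P(Q^2)x^2$ with $P\ge0$. The field $L$ leaves $p_L\,(a^2-2G_L\bar La)$ plus a term in $\bar L^2$, with $p_L>0$ and $G_L>0$. Without brane terms this is minimized at $a=G_L\bar L$, so $G_L$ is the function in~\eqref{witten}. The same holds for $R$.

Minimizing $q+Px^2$ over $x$ gives a positive semidefinite matrix $B$ acting on $(a,b)$. Its off-diagonal entry is $-\sigma_Q$, where
\[
 \sigma_Q=\kappa_{LR}+\frac{\kappa_{LX}\kappa_{XR}}{\kappa+P}.
\]
Since $\kappa_{LX}\kappa_{XR}<0$, we have $0<\sigma\le\sigma_Q\le\kappa_{LR}$. Minimizing over $a$ and $b$ then gives
\begin{equation}
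 \Sigma(Q^2)=4\sigma_Q\,G_LG_R\,\frac{p_Lp_R}{\det[\mathrm{diag}(p_L,p_R)+B]} .
\end{equation}
The last factor lies in $(0,1]$ because $B\ge0$. This proves~\eqref{witten}. In the parity-symmetric model the two matrices $B$ add, and the upper bound doubles.

\emph{Bulk $H$, first order.} At $h=0$ the pair $(L,X)$ decouples from $R$. Let $f_i=1-Q^2u_i+\dots$ be the solution with unit sources. First-order perturbation theory in the springs of $H$ gives
\[
 \Sigma=4\int\dd z\,(\kappa_{LR}f_L+\kappa_{XR}f_X)\,f_R .
\]
With~\eqref{kappas} and~\eqref{defS}, this is the equality in~\eqref{lande}.

The $u_i$ solve $-(K_iu_i')'=K_i$, with $u_L=u_R=u_X'=0$ at $l_0$. At $l_1$ they obey $u_R'=0$ and
\[
 K_Lu_L'=\kappa(u_X-u_L)=-K_Xu_X'=1/g_X^2 .
\]
So $u_L$ and $u_R$ increase with $z$, while $u_X$ decreases. Their IR values are
\[
 u_R(l_1)=\tau_R,\qquad u_L(l_1)=\tau_L+\frac{\rho_L}{g_X^2},\qquad u_X(l_1)=u_L(l_1)+\frac1{m_X^2}.
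\]
The square bracket in the integrand of~\eqref{lande} is therefore largest at $l_1$, which gives the inequality. For a brane Higgs in AdS, the result agrees with~\eqref{Slight}.

\begin{thebibliography}{99}
\bibitem{Georgi} H.~Georgi, \emph{Fun with Higgsless theories}, Phys.\ Rev.\ D71 (2005) 015016 [hep-ph/0408067].
\bibitem{PT} M.~E.~Peskin and T.~Takeuchi, \emph{Estimation of oblique electroweak corrections}, Phys.\ Rev.\ D46 (1992) 381.
\bibitem{HS0} J.~Hirn and V.~Sanz, \emph{A negative $S$ parameter from holographic technicolor}, Phys.\ Rev.\ Lett.\ 97 (2006) 121803 [hep-ph/0606086].
\bibitem{HS} J.~Hirn and V.~Sanz, \emph{The fifth dimension as an analogue computer for strong interactions at the LHC}, JHEP 03 (2007) 100 [hep-ph/0612239].
\bibitem{BPR} R.~Barbieri, A.~Pomarol and R.~Rattazzi, \emph{Weakly coupled Higgsless theories and precision electroweak tests}, Phys.\ Lett.\ B591 (2004) 141 [hep-ph/0310285].
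\bibitem{HY} D.~K.~Hong and H.-U.~Yee, \emph{Holographic estimate of oblique corrections for technicolor}, Phys.\ Rev.\ D74 (2006) 015011 [hep-ph/0602177].
\bibitem{ACGR} K.~Agashe, C.~Cs\'aki, C.~Grojean and M.~Reece, \emph{The $S$-parameter in holographic technicolor models}, JHEP 12 (2007) 003 [arXiv:0704.1821].
\bibitem{LRTZ} D.~G.~Levkov, V.~A.~Rubakov, S.~V.~Troitsky and Y.~A.~Zenkevich, \emph{Constraining holographic technicolor}, arXiv:1201.6368.
\bibitem{CDD} R.~Casalbuoni, S.~De~Curtis and D.~Dominici, \emph{Moose models with vanishing $S$ parameter}, Phys.\ Rev.\ D70 (2004) 055010 [hep-ph/0405188].
\bibitem{CCGT} G.~Cacciapaglia, C.~Cs\'aki, C.~Grojean and J.~Terning, \emph{Curing the ills of Higgsless models: the $S$ parameter and unitarity}, Phys.\ Rev.\ D71 (2005) 035015 [hep-ph/0409126].
\bibitem{Holdom} B.~Holdom, \emph{Oblique electroweak corrections and an extra gauge boson}, Phys.\ Lett.\ B259 (1991) 329.
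\bibitem{GT} E.~Gates and J.~Terning, Phys.\ Rev.\ Lett.\ 67 (1991) 1840.
\bibitem{KdR} M.~Knecht and E.~de~Rafael, \emph{Patterns of spontaneous chiral symmetry breaking in the large $N_c$ limit of QCD-like theories}, Phys.\ Lett.\ B424 (1998) 335 [hep-ph/9712457].
\bibitem{GM} H.~Georgi and M.~Machacek, \emph{Doubly charged Higgs bosons}, Nucl.\ Phys.\ B262 (1985) 463.
\bibitem{ADMS} K.~Agashe, A.~Delgado, M.~J.~May and R.~Sundrum, \emph{RS1, custodial isospin and precision tests}, JHEP 08 (2003) 050 [hep-ph/0308036].
\bibitem{BPRS} R.~Barbieri, A.~Pomarol, R.~Rattazzi and A.~Strumia, \emph{Electroweak symmetry breaking after LEP1 and LEP2}, Nucl.\ Phys.\ B703 (2004) 127 [hep-ph/0405040].
\bibitem{CCMT} G.~Cacciapaglia, C.~Cs\'aki, G.~Marandella and J.~Terning, \emph{The gaugephobic Higgs}, hep-ph/0611358.
\bibitem{BD} G.~Burdman and L.~Da~Rold, \emph{Renormalization of the $S$ parameter in holographic models of electroweak symmetry breaking}, arXiv:0809.4009.
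\bibitem{CLP} Z.~Chacko, M.~A.~Luty and E.~Pont\'on, \emph{Massive higher-dimensional gauge fields as messengers of supersymmetry breaking}, JHEP 07 (2000) 036 [hep-ph/9909248].
\bibitem{Witten} E.~Witten, \emph{Some inequalities among hadron masses}, Phys.\ Rev.\ Lett.\ 51 (1983) 2351.
\bibitem{Weinberg} S.~Weinberg, \emph{Precise relations between the spectra of vector and axial-vector mesons}, Phys.\ Rev.\ Lett.\ 18 (1967) 507.
\end{thebibliography}

\end{document}
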